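# A short proof of the classification of virtually cocompactly cubulated Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haettel classified the virtually cocompactly cubulated Artin groups, assuming a hypothesis (†) on centralisers. We give a short, elementary proof that applies to all Artin groups and does not use (†). In a virtually cocompactly cubulated group, a power of any element of infinite order splits into commuting factors with large centralisers. The Burau representation shows that such a splitting is impossible outside Haettel's list.

## 1. Introduction

Let $S$ be a finite set with labels $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$. The *Artin group* $A$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ (with $m_{st}$ letters on each side) whenever $m_{st}<\infty$. In that case $z_{st}=(st)^{m_{st}}$ commutes with $s$ and $t$. A group is *cocompactly cubulated* if it acts properly and cocompactly by automorphisms on a CAT(0) cube complex.

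Call $\{a,b\}$ a *heavy edge* if $3\le m_{ab}<\infty$. Call its end $b$ *free* if every $c\notin\{a,b\}$ with $m_{bc}<\infty$ satisfies $m_{ac}=m_{bc}=2$.

**Theorem.** *For every Artin group $A$ the following are equivalent.*

1. *$A$ is cocompactly cubulated.*
2. *$A$ has a cocompactly cubulated subgroup of finite index.*
3. *Every heavy edge has a free end, and both ends are free if its label is odd.*

This is Conjecture A of [H], where (3) is written as follows.

* If $m_{ab}$ is odd, then $m_{ac}=m_{bc}\in\{2,\infty\}$ for every other $c$.
* Each even heavy edge can be ordered, say $a<b$, so that for every other $c$ one of two things holds. Either $(m_{ac},m_{bc})$ is one of $(2,2)$, $(2,\infty)$, $(\infty,\infty)$, or $m_{bc}=\infty$ and $\{a,c\}$ is an even heavy edge with $a<c$.

The first condition says that both ends are free, and the second implies that $b$ is free. Conversely, given (3), order each even heavy edge so that its larger end $b$ is free. If $\{a,c\}$ is another heavy edge, then $a$ is not a free end of it, so it is even and $a<c$. The second condition follows.

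For example, the braid group $B_n$ is not virtually cocompactly cubulated for $n\ge4$, because $\sigma_2$ is not a free end of $\{\sigma_1,\sigma_2\}$.

### Previous results

Huang, Jankiewicz and Przytycki [HJP] proved the Theorem for two-dimensional and for three-generator Artin groups. Haettel [H] proved (3)⇒(1) in general, and (2)⇒(3) under the hypothesis

$$C_A(s^n)=C_A(s)\quad\text{for all } s\in S,\ n\ge1. \tag{†}$$

He deduced (†) from work of Charney–Davis and Godelle in type FC, and when all irreducible spherical parabolic subgroups have rank at most 2.

The recent preprint [O] proves that intersections of parabolic subgroups are parabolic, and this implies (†) in general. Indeed, if $g$ centralises $s^n$, then $\langle s\rangle\cap g\langle s\rangle g^{-1}$ is a nontrivial parabolic subgroup. It therefore contains an element of exponent sum 1, which forces $s=gsg^{-1}$. So the statement of the Theorem can be obtained by combining [H] with [O]. I know of no other proof in full generality.

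### What is new

The contribution here is the proof. Haettel's proof of (2)⇒(3) uses:

* the cubical flat torus theorem [WW];
* cubulations of centralisers and of central quotients;
* angle estimates in the visual boundary, and an induction on dimension;
* a three-case analysis resting on theorems of Paris, Charney–Davis and Godelle.

We use none of these, and neither (†) nor [O]. Apart from textbook facts, our only input is Haglund's theorem on combinatorial axes, which [H] also uses.

Section 2 proves a factorisation property by medians and the pigeonhole principle. Section 3 is linear algebra. Section 4 combines the two and treats all the obstructions at once. Section 5 proves (3)⇒(1) by a variant of Haettel's product construction, in which mapping cylinders of circles replace his dihedral and star complexes. The implication (1)⇒(2) is trivial.

Several ideas have precedents. The factors in Section 2 imitate Servatius's pure factors in right-angled Artin groups [Se]. The action of a centraliser on the hyperplanes crossing an axis, and the pigeonhole argument for centralisers, are familiar tools; compare [H, WW, Ge]. The observation that a translation character which is nonzero on $z_{ab}$ is nonzero on $a$ or $b$ comes from [CP] and is central to [H]. Our use of the transfer plays the role of the surface lemma of [HJP].

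## 2. Factorising an element

Say that two elements *virtually commute* if some positive powers of them commute.

**Proposition 1.** *Let $G$ be virtually cocompactly cubulated and let $z\in G$ have infinite order. Then there exist*

* *an integer $N\ge1$ and pairwise commuting $w_1,\dots,w_r\in G$ with $z^N=w_1\cdots w_r$,*
* *a subgroup $K\le G$ that contains $z^N$ and a finite-index subgroup of $C_G(z)$,*
* *homomorphisms $\tau_1,\dots,\tau_r\colon K\to\mathbb Z$ with $\tau_i(z^N)>0$,*

*with the following property.*

$(*)$ *If $k\in K$ and $\tau_i(k)\neq0$, then every element of $G$ that commutes with $k$ virtually commutes with $w_i$.*

Let a finite-index subgroup $G_0\le G$ act properly and cocompactly on a CAT(0) cube complex $X$. We work with the vertices of $X$ and the edge-path metric $d$. We use these standard facts [Sa, Ch].

* The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. A geodesic crosses no hyperplane twice. At most $\dim X$ hyperplanes can cross pairwise.
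* Any three vertices have a *median* $\mu(x,y,y')$, the vertex lying in exactly those halfspaces that contain at least two of them. It is 1-Lipschitz in each variable.

Write $y\in[x,x']$ if $\mu(x,y,x')=y$. Equivalently, every hyperplane separating $x$ from $y$ separates $x$ from $x'$.

Haglund's theorem [Hg] says that, after subdividing $X$ once, every element of $G_0$ either fixes a vertex or acts as a nontrivial translation on some bi-infinite geodesic edge-path. We subdivide. By properness, elements of infinite order are of the second kind.

### Coordinates along an axis

Let $g\in G_0$ have infinite order, and let it translate the geodesic $L$. Fix a vertex $x\in L$. Let $\mathcal H$ be the set of halfspaces that contain a forward ray of $L$ and miss a backward ray. It consists of finitely many $\langle g\rangle$-orbits.

Two members of $\mathcal H$ are nested unless their hyperplanes cross. So for $h\in\mathcal H$, two of $h,gh,\dots,g^{\dim X}h$ are nested. They meet $L$ in strictly decreasing rays, so $g^lh\subsetneq h$ for some $1\le l\le\dim X$. Replace $g$ by $g^{(\dim X)!}$. Then

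$$\mathcal H=\{h: gh\subsetneq h\}.$$

For the inclusion $\supseteq$, pick $y\in h\smallsetminus gh$, so that $y\in g^nh$ exactly when $n\le0$. Only finitely many hyperplanes separate $x$ from $y$. Hence $g^nx\in h$ and $g^{-n}x\notin h$ for large $n$, as required.

It follows that $C_{G_0}(g)$ preserves $\mathcal H$. Let $K$ be its subgroup preserving each $\langle g\rangle$-orbit in $\mathcal H$. Then $K$ contains $g$ and has finite index in $C_G(g)$. Choose orbit representatives $h_1,\dots,h_\ell$ with $x\in h_j\smallsetminus gh_j$. For a vertex $y$ and for $k\in K$, define $p(y),\theta(k)\in\mathbb Z^\ell$ by

$$p_j(y)=\max\{n:y\in g^nh_j\},\qquad kh_j=g^{\theta_j(k)}h_j .$$

Then $\theta$ is a homomorphism, $p$ takes medians to coordinatewise medians, and

$$p(x)=0,\qquad \theta(g)=(1,\dots,1),\qquad p(ky)=p(y)+\theta(k).$$

Let $d'(y,y')$ count the hyperplanes that separate $y$ from $y'$ and bound no member of $\mathcal H$. This is a $K$-invariant pseudometric, and

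$$d(y,y')=\|p(y)-p(y')\|_1+d'(y,y').$$

Put $Y=\{y:d'(x,y)=0\}$. This set contains $L$, and it contains the median of any three vertices of which two lie in $Y$. The map $p$ is injective on $Y$. Finally, each $k\in K$ moves all points of $Y$ by the same distance:

$$d(y,ky)=\|\theta(k)\|_1+d'(x,kx)\qquad(y\in Y). \tag{2.1}$$

**Lemma 2.** *Let $k\in G_0$ have infinite order, let $\alpha\in G$ commute with $k$, and let $o$ be a vertex. Then some positive power of $\alpha$ lies in $G_0$ and has bounded displacement on $\bigcup_n[o,k^no]$.*

*Proof.* Apply the construction above starting from $k$. Some positive power of $\alpha$ lies in $K$, and by (2.1) it has bounded displacement on $Y$. All the points $k^no$ lie at distance $R=d(o,L)$ from $L\subseteq Y$. If $y\in[o,k^no]$, then $y=\mu(o,y,k^no)$. Moving the two outer arguments into $Y$ shows that $y$ is within $2R$ of $Y$. ∎

### Proof of Proposition 1

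Apply the construction to a positive power of $z$ lying in $G_0$, obtaining $g,x,K,p,\theta,Y$. Partition $\{1,\dots,\ell\}$ into classes $J_1,\dots,J_r$, putting $j$ and $j'$ in the same class when $\theta_j=\theta_{j'}$ on $K$. Let $\tau_i=\theta_j$ for $j\in J_i$. Let $\mathbf 1_i\in\mathbb Z^\ell$ be the indicator vector of $J_i$.

**Step 1. Fix $i$. For each $n\ge1$ there is $y_n\in Y$ with $p(y_n)=n\mathbf 1_i$.**

Let $j\notin J_i$. Some $k\in K$ has $\tau_i(k)>\theta_j(k)$. Multiplying $k$ by a power of $g$, we may assume $\theta_j(k)=0$. The vertex $\mu(x,g^nx,k^nx)$ lies in $Y$ and has all its coordinates in $\{0,n\}$. They equal $n$ on $J_i$ and $0$ at $j$.

On points of $Y$ with nonnegative coordinates, the operation $\mu(x,\cdot,\cdot)$ takes the coordinatewise minimum. Let $y_n$ be the minimum of $g^nx$ and the vertices just constructed, one for each $j\notin J_i$.

**Step 2. The group $E=\{k\in K:kY=Y\}$ contains an element $w_i$ such that $\theta(w_i)$ is a positive multiple of $\mathbf 1_i$.**

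By cocompactness there is a vertex $y$ such that, for infinitely many $n$, we have $y_n=f_ny$ with $f_n\in G_0$. By (2.1), the distance $d(y,f_n^{-1}gf_ny)=d(y_n,gy_n)$ does not depend on $n$. By properness, infinitely many of the elements $f_n^{-1}gf_n$ coincide. The corresponding $f_n$ lie in one right coset of $C_G(g)$, hence in finitely many right cosets of $K$.

So $w_i=f_{n'}f_n^{-1}$ lies in $K$ for some $n'>n$. This element sends $y_n$ to $y_{n'}$. Therefore $\theta(w_i)=(n'-n)\mathbf 1_i$, and $w_iY=Y$ because $d'$ is $K$-invariant.

**Step 3. After passing to positive powers, the $w_i$ commute and their product is a power of $g$.**

The kernel of $\theta|_E$ fixes $x$, since $p$ is injective on $Y$. So it is finite. Each conjugacy class of $E$ lies in a coset of this kernel, so centralisers of elements have finite index in $E$.

Replacing the $w_i$ by positive powers, we may therefore assume that they commute pairwise, and that $\theta(w_i)=M\mathbf 1_i$ with a common $M\ge1$. Then $g^{-M}w_1\cdots w_r$ lies in the finite kernel, and its factors commute. Raising each $w_i$ to the order of this element, and changing $M$ accordingly, gives $w_1\cdots w_r=g^M$. Write $g^M=z^N$. Then $\tau_i(z^N)=M>0$.

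**Step 4. Property $(*)$ holds.**

Let $\tau_i(k)\ne0$ and let $\alpha$ commute with $k$. Then $k$ has infinite order. Inverting $k$ if necessary, assume $\tau_i(k)\ge1$.

For $n\ge 1$ the vertex $w_i^nx$ lies in $Y$ and has coordinates $nM\mathbf 1_i$. So the hyperplanes separating it from $x$ are those bounding $g^lh_j$ with $j\in J_i$ and $1\le l\le nM$. All of them separate $x$ from $k^{nM}x$. Thus

$$w_i^nx\in[x,k^{nM}x].$$

By Lemma 2 there is a positive power $\beta\in G_0$ of $\alpha$ such that $d(x,w_i^{-n}\beta w_i^nx)$ is bounded for $n\ge1$. By properness, two of the elements $w_i^{-n}\beta w_i^n$ coincide. Hence $\beta$ commutes with a positive power of $w_i$. ∎

## 3. The Burau representation

We use the generalised Burau representation [CIK, Sq] at a large real parameter, and verify what we need. Put $q=4|S|^2$. For $s\neq t$ put $\kappa_{st}=2\sqrt q\cos(\pi/m_{st})$, where $\pi/\infty=0$. Then $\kappa_{st}\ge0$, with equality exactly when $m_{st}=2$. On $\mathbb R^S$ define

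$$\langle e_s,e_s\rangle=1+q,\qquad \langle e_s,e_t\rangle=-\kappa_{st}.$$

This symmetric matrix is strictly diagonally dominant, so it defines a Euclidean inner product. Let $\pi_s$ and $\pi_{st}$ be the orthogonal projections onto $\mathbb Re_s$ and $\mathbb Re_s+\mathbb Re_t$. Set

$$\rho(s)=1-(1+q)\pi_s,\qquad\text{that is,}\qquad\rho(s)e=e-\langle e,e_s\rangle e_s.$$

**Lemma 3.** *This defines a representation of $A$. For $n\ge1$ and $m=m_{st}<\infty$,*

$$\rho(s^n)=1+((-q)^n-1)\pi_s,\qquad \rho(z_{st}^n)=1+(q^{mn}-1)\pi_{st}.$$

*In particular, an operator commuting with $\rho(s^n)$ commutes with $\pi_s$, and one commuting with $\rho(z_{st}^n)$ commutes with $\pi_{st}$.*

*Proof.* The first formula is clear. Both $\rho(s)$ and $\rho(t)$ are the identity on the orthogonal complement of $\mathbb Re_s+\mathbb Re_t$. On this plane, with $\kappa=\kappa_{st}$, their matrices are

$$P=\begin{pmatrix}-q&\kappa\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\ \kappa&-q\end{pmatrix}.$$

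If $m=2$, then $PQ=QP=-q$. If $m\ge3$, then $PQ$ and $QP$ have determinant $q^2$ and trace $\kappa^2-2q=2q\cos(2\pi/m)$. So they have the distinct eigenvalues $qe^{\pm2\pi i/m}$. In all cases $(PQ)^m=q^m$, which gives the second formula.

It remains to check the Artin relation. For even $m$ we have $(PQ)^{m/2}=-q^{m/2}=(QP)^{m/2}$. For $m=2k+1$, put $\Delta=(PQ)^kP$ and $\Delta'=(QP)^kQ$. Then $\Delta\Delta'=q^m=-\det\Delta$, so Cayley–Hamilton gives $\Delta'=\Delta-(\operatorname{tr}\Delta)I$. Exchanging the two basis vectors shows that $\operatorname{tr}\Delta'=\operatorname{tr}\Delta$. Hence $\operatorname{tr}\Delta=0$ and $\Delta'=\Delta$. ∎

Call a triple of distinct generators *connected* if at most one of its three labels is 2.

**Lemma 4.** *Let $\{a,b,c\}$ be connected.*

(a) *The vector $\pi_{ab}e_c$ is a combination of $e_a$ and $e_b$ with both coefficients negative.*

(b) *If $m_{ab}\ne2$ and an operator $u$ commutes with $\pi_a$, $\pi_b$ and $\pi_{ac}$, then $u$ acts as a scalar on the span of $e_a,e_b,e_c$.*

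*Proof.* (a) Inverting the Gram matrix of $e_a,e_b$ gives

$$\pi_{ab}e_c=-\frac{\big((1+q)\kappa_{ac}+\kappa_{ab}\kappa_{bc}\big)e_a+\big((1+q)\kappa_{bc}+\kappa_{ab}\kappa_{ac}\big)e_b}{(1+q)^2-\kappa_{ab}^2}.$$

The denominator is positive, and so are at least two of $\kappa_{ab},\kappa_{ac},\kappa_{bc}$.

(b) Since $u$ commutes with $\pi_a$, the vector $e_a$ lies in an eigenspace of $u$. This eigenspace is invariant under the three projections. It contains $\pi_be_a$, which is a nonzero multiple of $e_b$. So it contains $\pi_{ac}e_b$. By (a) with $b$ and $c$ exchanged, it then contains $e_c$. ∎

## 4. Proof that (2) implies (3)

Suppose that (2) holds and (3) fails. Then there is a heavy edge $\{a,b\}$, with label $m$, such that $a$ is not free, and such that $b$ is not free either if $m$ is even. So there is a connected triple $\{a,b,c\}$ with $m_{ac}<\infty$. If $m$ is even, there is also a connected triple $\{a,b,c'\}$ with $m_{bc'}<\infty$, where possibly $c'=c$. If $m$ is odd, put $c'=c$.

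Let $D=\langle a,b\rangle\le A$. The element $z=z_{ab}$ is central in $D$, and it has infinite order by Lemma 3. Take $z^N=w_1\cdots w_r$, $K$ and the $\tau_i$ from Proposition 1. The subgroup $K'=K\cap D$ has finite index in $D$.

**Claim.** *For each $i$, some positive power of $\rho(w_i)$ commutes with $\pi_a$, with $\pi_b$, and with one of $\pi_{ac}$, $\pi_{bc'}$. If $m$ is odd, the third projection can be taken to be $\pi_{ac}$.*

*Proof.* By $(*)$ with $k=z^N$, both $a$ and $b$ virtually commute with $w_i$. By Lemma 3, a positive power of $\rho(w_i)$ commutes with $\pi_a$ and $\pi_b$, hence with all of $\rho(D)$.

The transfer of $\tau_i|_{K'}$ is a homomorphism $T\colon D\to\mathbb Z$ satisfying

$$T(y)=\sum_f\tau_i(f^{-1}y^{n_f}f).$$

Here one coset $fK'$ is chosen from each cycle of $y$ on $D/K'$, and $n_f$ is the length of that cycle [R, §10.1]. Since $z^N$ is central and lies in $K'$,

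$$mN\,(T(a)+T(b))=T(z^N)=[D:K']\,\tau_i(z^N)\neq0.$$

So $T(a)\ne0$ or $T(b)\ne0$. If $m$ is odd, the Artin relation gives $T(a)=T(b)$, so $T(a)\neq0$.

Suppose $T(a)\ne0$. Then $\tau_i(k)\ne0$ for some $k=f^{-1}a^nf\in K$ with $f\in D$. The element $f^{-1}z_{ac}f$ commutes with $k$, so by $(*)$ it virtually commutes with $w_i$. Thus a positive power of $\rho(w_i)$ commutes with both $\rho(D)$ and $\rho(f)^{-1}\pi_{ac}\rho(f)$, and therefore with $\pi_{ac}$. If $m$ is even and $T(b)\neq0$, the same argument gives $\pi_{bc'}$. ∎

Replace the $w_i$ by a common power, and change $N$ accordingly, so that the Claim holds for the $\rho(w_i)$ themselves. Sorting these commuting factors into two groups gives

$$\rho(z^N)=vu,$$

where $u$ commutes with $\pi_a,\pi_b,\pi_{ac}$ and $v$ commutes with $\pi_a,\pi_b,\pi_{bc'}$. If $m$ is odd, we take $v=1$.

The projections are self-adjoint, so the adjoint $v^*$ also commutes with $\pi_a,\pi_b,\pi_{bc'}$. By Lemma 4(b), $u$ is a scalar $\lambda$ on $W=\operatorname{span}(e_a,e_b,e_c)$, and $v^*$ is a scalar $\lambda'$ on $W'=\operatorname{span}(e_a,e_b,e_{c'})$. Hence

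$$\langle\rho(z^N)e,e'\rangle=\langle ue,v^*e'\rangle=\lambda\lambda'\langle e,e'\rangle\qquad(e\in W,\ e'\in W').$$

Taking $e=e'=e_a$ gives $\lambda\lambda'=q^{mN}\neq1$. Now take $e=e_c-\pi_{ab}e_c$ and $e'=e_{c'}$. Since $\rho(z^N)$ fixes $e$, we obtain

$$\langle e,e_{c'}\rangle=0.$$

If $c'=c$, this is false, because $\langle e,e_c\rangle=\|e\|^2>0$. Suppose $c'\ne c$. By Lemma 4(a), $e$ is a combination of $e_a,e_b,e_c$ with positive coefficients. Each of these three vectors has nonpositive inner product with $e_{c'}$. At least one of the first two has negative inner product with it, because $\{a,b,c'\}$ is connected. So $\langle e,e_{c'}\rangle<0$, again a contradiction. ∎

## 5. Proof that (3) implies (1)

Assume (3). We build a compact cube complex with fundamental group $A$ whose vertex links are flag simplicial complexes. By Gromov's criterion [BH, II.5], its universal cover is CAT(0), which proves (1).

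### A presentation

Choose a free end of each even heavy edge. Call it a *leaf*, and call the other end its *parent*. A free end of a heavy edge lies on no other heavy edge. So each leaf has one parent, no parent is a leaf, and each odd heavy edge is disjoint from all other heavy edges.

Partition $S$ into *blocks*: the odd heavy edges and the remaining singletons. For distinct blocks $U,V$, condition (3) shows that the label $m_{st}$ is the same for all $s\in U$ and $t\in V$. Call it $m_{UV}$. We change generators, and define a group $G_U$ with an element $z_U$, as follows.

* If $U=\{s\}$ and $s$ is not a leaf, put $G_U=\langle s\rangle\cong\mathbb Z$ and $z_U=s$.
* If $U=\{b\}$ is a leaf with parent $a$ and $m_{ab}=2k$, replace $b$ by $x_b=ab$. The Artin relation becomes $[a,x_b^k]=1$. Put $G_U=\langle x_b\rangle\cong\mathbb Z$ and $z_U=x_b^k$.
* If $U=\{a,b\}$ has label $m=2k+1$, replace $a,b$ by $x=ab$ and $y=(ab)^ka$. The Artin relation becomes $x^m=y^2$. Put $G_U=\langle x,y\mid x^m=y^2\rangle$ and $z_U=x^m$.

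Let $\hat s$ consist of $s$ and its parent, if it has one. If $m_{st}=2$, then freeness, applied first to $s$ and then to $t$, shows that all labels between $\hat s$ and $\hat t$ equal 2. So the relations with label 2, taken together, say that $\langle\hat s\rangle$ commutes with $\langle\hat t\rangle$ whenever $m_{st}=2$. Since $\langle a,b\rangle=\langle a,x_b\rangle$, they are equivalent to the same relations with each leaf $b$ replaced by $x_b$. Therefore $A$ is the free product of the $G_U$ modulo

$$[G_U,G_V]=1\ \text{ if } m_{UV}=2,\qquad [z_U,z_V]=1\ \text{ if } 2<m_{UV}<\infty. \tag{5.1}$$

### The complex

For each block $U$ take a circle $C_U$ with a base point $*$. Form $X_U$ by attaching to $C_U$ the mapping cylinders of covering maps from $C_U$ onto other circles. In the three cases above use, respectively, no covering, one of degree $k$, and two of degrees $m$ and $2$. Then $\pi_1X_U=G_U$, and $C_U$ represents $z_U$.

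Subdivide every circle into at least three edges, so that $*$ is a vertex and the coverings send edges to edges. Each cylinder is then a ring of squares. Call the edges joining its two circles *rungs*. Each vertex link of $X_U$ is the complete bipartite graph between the two circle directions and the rungs at that vertex. So the links of $X_U$ are flag, and hence so are those of $\prod_UX_U$.

Let $Z\subseteq\prod_UX_U$ be the subcomplex of points $(p_U)$ such that, for all $U\ne V$, at least one of the following holds:

* $p_U=*$ or $p_V=*$;
* $m_{UV}=2$;
* $m_{UV}<\infty$, $p_U\in C_U$ and $p_V\in C_V$.

**The links of $Z$ are flag.** Give a cell of $X_U$ *level* 0 if it is $*$, level 1 if it is another cell of $C_U$, and level 2 otherwise. Whether a cube $\prod\sigma_U$ lies in $Z$ is decided by conditions on the levels of pairs $\sigma_U,\sigma_V$.

Suppose that some edges of $Z$ at a vertex $p$ pairwise span squares of $Z$. They span a cube $\prod\sigma_U$ of the full product. If $\sigma_U$ is a square, let $\varepsilon_U$ be its rung at $p_U$. Otherwise let $\varepsilon_U=\sigma_U$. In both cases $\varepsilon_U$ has the same level as $\sigma_U$.

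For $U\ne V$, consider the cell with factors $\varepsilon_U$ and $\varepsilon_V$ whose other coordinates are those of $p$. It is the vertex $p$, one of the given edges, or a square spanned by two of them. So it lies in $Z$. Thus every pair $\sigma_U,\sigma_V$ satisfies its condition, and the cube lies in $Z$.

**The fundamental group of $Z$ is $A$.** The definition of $Z$ makes sense for any triples of spaces $(X_U,C_U,*)$. Maps and homotopies of triples induce maps and homotopies of $Z$, so we may replace each triple by a homotopy equivalent one.

Collapsing the rungs at $*$ is a homotopy equivalence relative to $C_U$ [Ht, Propositions 0.17 and 0.19]. It turns $X_U$ into the presentation complex of

$$\langle z\rangle,\qquad\langle z,x\mid z=x^k\rangle,\qquad\text{or}\qquad\langle z,x,y\mid z=x^m,\ z=y^2\rangle,$$

with $C_U$ the loop $z$. With these cell structures $Z$ has one vertex. Its 2-skeleton is the wedge of the presentation complexes with commutator cells attached. There is one such cell for each pair of generators from $U$ and $V$ when $m_{UV}=2$, and one for the pair $z_U,z_V$ when $2<m_{UV}<\infty$. This is the presentation (5.1), so $\pi_1Z\cong A$. The Theorem is proved. ∎
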